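\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathrm E}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\i{\mathrm i}
\def\1{{\bf 1}}
\def\vep{\varepsilon}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\limfdd{\ \stackrel{\rm fdd}{\longrightarrow}\ }
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Scaling transition for non-smooth functions\\ of linear random fields on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Let $Y$ be a long-range dependent linear random field on $\Z^d$, $d\ge2$, whose coefficients may decay at different rates along the axes. We find the limits of partial sums of $G(Y)$ over rectangles with arbitrarily growing sides, for non-Gaussian noise and non-smooth $G$ of any Appell rank. All critical cases are included, which proves a conjecture of Pilipauskait\.e and Surgailis. For bounded $G$ we need fewer than four moments of the noise, and the exponent is sharp. The noise may be discrete if $G$ has locally bounded variation, and $G$ may be merely measurable under Cram\'er's condition. For discrete noise and bounded continuous $G$ the results can fail.
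\end{quote}

{\small\noindent{\it Keywords:} scaling transition; long-range dependence; linear random field; Appell rank; Hoeffding decomposition; reduction principle; fractional Brownian sheet}

\section{Introduction}

Anisotropic scaling of a stationary random field (RF) $X$ on $\Z^d$ concerns the limits of
\begin{equation}\label{S}
S^X_n(x):=\sum_{t\in K_n(x)}X(t),\qquad K_n(x):=\{t\in\Z^d:1\le t_i\le n_ix_i,\ 1\le i\le d\},\quad x\in\R_+^d,
\end{equation}
when the components of $n\in\R^d_+$ tend to infinity at different rates. For $d=2$ and $n=(\lambda,\lambda^\gamma)$, Puplinskait\.e and Surgailis \cite{pu2015,pu2016} speak of a {\it scaling transition} at $\gamma_0$ if the normalized sums have one limit for all $\gamma>\gamma_0$ and another, not a multiple of the first, for all $\gamma<\gamma_0$.

We study the subordinated RFs
\begin{equation}\label{XY}
X(t)=G(Y(t))-\E G(Y(t)),\qquad Y(t)=\sum_{u\in\Z^d}a(t-u)\vep(u),
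\end{equation}
where the noise $\vep(u)$ is i.i.d.\ and $a(t)$ decays like $|t_i|^{-q_i}$ in the $i$th direction. The parameters are
\begin{equation}\label{par}
Q:=\sum_{i=1}^d\frac1{q_i}\in(1,2),\qquad p:=2-Q,\qquad p_i:=pq_i,\qquad P:=\sum_{i=1}^d\frac1{p_i}=\frac Qp .
\end{equation}
Pilipauskait\.e and Surgailis \cite{ps2017} found the limits for $d=2$ and $n=(\lambda,\lambda^\gamma)$ when either $G$ is the $k$th Appell polynomial, or the noise is Gaussian and $G$ has Hermite rank $k$. They left out the cases $k=P$ and $kp_i=1$, and conjectured the answer for the latter (\cite{ps2017}, Remark~3.2).

Surgailis \cite{s2019} then treated linear RFs on $\Z^3$, away from the critical parameters, and left $d>3$ open. Other linear models are studied in \cite{dp2019,ps2020,s2020}, and a graph-based model on $\Z^d$ with Gaussian limits in \cite{bdw2017}. For Gaussian $Y$, the classical theory \cite{bm1983,dm1979,t1979} has been extended to anisotropically growing domains under separable and Gneiting covariances; see \cite{lmnp2026} and its references. Much less is known when $Y$ is not Gaussian and $G$ is not a polynomial. The martingale method of Ho and Hsing \cite{hh1997} covers any rank, but it is designed for causal time series. For linear RFs, Doukhan, Lang and Surgailis \cite{dls2002} obtained a first-order reduction principle for indicator functions under isotropic scaling. This gap between $d=1$ and $d\ge2$ is discussed in \cite{s2023}.

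Our results are as follows.

\begin{itemize}
\item[(R1)] If $G$ has Appell rank $k\le P$, then $S^X_n$ is equivalent in $L^2$ to a multilinear form of order $k$ in the noise. This holds for discontinuous $G$ and for discrete noise.

\item[(R2)] For every $d\ge2$ and every way in which $n\to\infty$, we identify the normalization and the subsequential limits. A non-Gaussian limit occurs exactly when $2\le k<\sum 1/p_i$, the sum being over the directions in which $n_i^{q_i}$ has the largest order (for asymptotically nonnegative $a$).

\item[(R3)] In the critical cases the normalization has a logarithmic factor and the limit is a fractional Brownian sheet (FBS) with all indices in $\{1/2,1\}$. For $d=2$ this proves the conjecture of \cite{ps2017}.

\item[(R4)] For $k>P$ the limit is a multiple of the Brownian sheet.

\item[(R5)] For bounded $G$ the moment condition is $\E|\vep|^{2Q}<\infty$, and it is necessary for the variance asymptotics in (R4). Some regularity of either $G$ or the noise is also necessary.
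\end{itemize}

The convergence statements in Theorems 3.1--3.5 of \cite{ps2017} are special cases, under the same moment conditions. As there, we consider finite-dimensional distributions only.

The main new step is Proposition~\ref{high}. It bounds the covariance of the part of $G(Y)$ of order at least $m$ in the Hoeffding decomposition, and so replaces the bound $|r(t)|^m$ that the Hermite expansion gives in the Gaussian case. Its proof interpolates between the noise and an independent copy, a familiar device for covariance identities (see e.g.\ \cite{hps1998}), and uses smoothness of the joint law of $Y(0)$ and $Y(t)$. For time series, joint densities were used for a similar purpose in \cite{gks1996}. With discrete noise we can establish smoothness only up to a certain frequency. Higher frequencies are handled by a band-limited majorant, in the spirit of Beurling and Selberg \cite{v1985}.

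Sec.~2 lists the assumptions and Sec.~3 states the theorems. Sec.~4 contains an application and two counterexamples. Sec.~5 and 6 state the deterministic and the probabilistic estimates. The theorems are deduced from them in Sec.~7, and the propositions are proved in Sec.~8.

\smallskip
{\it Notation.} $C,c$ are positive constants that may change from line to line. We write $n\to\infty$ for $\min_in_i\to\infty$, and put $N:=n_1\cdots n_d$, $S_n^X:=S_n^X(1,\dots,1)$,
$$
\rho(t):=\max_i|t_i|^{q_i},\qquad\rho_+:=\rho\vee1,\qquad\lambda\circ t:=(\lambda^{1/q_i}t_i)_{i\le d}.
$$
Thus $\rho(\lambda\circ t)=\lambda\rho(t)$ and $\rho(t+u)\le C(\rho(t)+\rho(u))$. A function $f$ is {\it homogeneous of degree} $-\theta$ if $f(\lambda\circ t)=\lambda^{-\theta}f(t)$. For $I\subset\{1,\dots,d\}$ let $Q_I:=\sum_{i\in I}1/q_i$ and $t_I:=(t_i)_{i\in I}$; we regard $\R^I$ as a subspace of $\R^d$. Products of vectors and integer parts are taken coordinatewise. The FBS $B_{H_1,\dots,H_d}$ is the centered Gaussian RF with covariance $\prod_i\frac12(x_i^{2H_i}+y_i^{2H_i}-|x_i-y_i|^{2H_i})$.

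\section{Assumptions and preliminaries}

Throughout, $d\ge2$ and \eqref{par} holds.

\medskip\noindent{\bf Assumption (A1)} \ The r.v.'s $\vep,\vep(u)$, $u\in\Z^d$, are i.i.d.\ with mean $0$ and variance $1$.

\medskip\noindent{\bf Assumption (A2)} \ $a(t)=a_\infty(t)+o(1/\rho(t))$ as $|t|\to\infty$, where $a_\infty:\R^d\setminus\{0\}\to\R$ is homogeneous of degree $-1$, continuous a.e., not zero a.e., and $|a_\infty|\le C/\rho$.

\medskip
For a Borel function $F$ on $\R$ put $\|F\|_\beta:=\sup_x(1+|x|)^{-\beta}\int_x^{x+1}|F(y)|\,\d y$.

\medskip\noindent{\bf Assumption (A3)} \ $G$ is a Borel function with $\E G(Y(0))^2<\infty$, and one of the following holds.
\begin{itemize}
\item[(a)] $\|G\|_\beta<\infty$, and the noise satisfies Cram\'er's condition $\limsup_{|z|\to\infty}|\E\e^{\i z\vep}|<1$.
\item[(b)] $|G(x)|$ and the variation of $G$ on $[x,x+1]$ are at most $C(1+|x|)^\beta$.
\item[(c)] The noise is Gaussian.
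\end{itemize}
In (a) and (b), $\beta$ is some number with $\beta\ge1$, $\beta\ne Q$ and $\E|\vep|^{2\beta}<\infty$.

\medskip
Under (A1)--(A3), $Y(0)$ has a smooth density and $g(x):=\E G(Y(0)+x)$ is smooth. This is clear in case (c) and follows from Lemma~\ref{smooth2} otherwise. As in \cite{hh1997}, put $c_j:=g^{(j)}(0)$ and call $k:=\inf\{j\ge1:c_j\ne0\}\le\infty$ the {\it Appell} (or power) {\it rank} of $G$.

\medskip\noindent{\bf Assumption (A4)$_k$} \ $G$ has Appell rank $k$. If $k\ge2$, then $\E|\vep|^{2Q}<\infty$.

\medskip
The $k$th Appell polynomial has $g(x)=x^k$, so it satisfies (A3)(b) with $\beta=k$ and (A4)$_k$ as soon as $\E|\vep|^{2k}<\infty$. In case (c) the Appell rank is the Hermite rank. These are the two settings of \cite{ps2017}.

Let $\E_u$ denote integration over $\vep(u)$, and let $\Pi_B:=\prod_{u\in B}({\rm Id}-\E_u)$ for finite $B\subset\Z^d$. If $\E F(Y(0))^2<\infty$, the Hoeffding components \cite{es1981} of $F(Y(t))$ are
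$$
F_B(t):=\Pi_B\,\E[F(Y(t))\mid\vep(u),u\in B].
$$
Components indexed by different sets are orthogonal, whatever $F$ and $t$, and
\begin{equation}\label{hoef}
\E[F(Y(t))\mid\vep(u),u\in U]=\sum_{B\subset U}F_B(t)\quad\text{in }L^2,\qquad U\subset\Z^d .
\end{equation}
In particular $X(t)=\sum_{B\ne\emptyset}G_B(t)$. Finally, define
$$
Y^{\bullet k}(t):=k!\sum_{|B|=k}\prod_{u\in B}a(t-u)\vep(u),\qquad r_\infty(t):=\int_{\R^d}a_\infty(u)a_\infty(u+t)\,\d u,
$$
$$
r(t):=\sum_ua(u)a(u+t),\qquad\bar r(t):=\sum_u|a(u)a(u+t)|.
$$

\section{Main results}

Put $\ell_i:=n_i^{q_i}$ and $\ell_{d+1}:=1$. Call a sequence $n\to\infty$ {\it regular} if, after a relabelling of the coordinates, $\ell_1\ge\dots\ge\ell_d$ and all the ratios $\ell_{i+1}/\ell_i$ converge. Power laws $n_i=\lambda^{\gamma_i}$ are regular, and every sequence $n\to\infty$ has a regular subsequence.

Fix a regular sequence and $k\le P$. Put $\kappa:=kp\le Q$, and let $j$ be the least index with $\sum_{i\le j}1/p_i\ge k$. There are two cases. In each we define a set of coordinates $I$, with complement $J$, a normalization $D_n$ and a covariance $\mathcal C$.

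\smallskip
{\it Critical case:} $\sum_{i\le j}1/p_i=k$ and $\ell_j/\ell_{j+1}\to\infty$. This always occurs if $k=P$. Let $I:=\{1,\dots,j\}$, so that $Q_I=\kappa$, and
\begin{gather}
D_n^2:=\frac{N^2\log(\ell_j/\ell_{j+1})}{\prod_{i\in I}n_i},\qquad c_*:=\int_{\{w\in\R^I:\,1<\rho(w)\le\e\}}r_\infty(w)^k\,\d w,\notag\\
\mathcal C(x,y):=c_*\prod_{i\in I}(x_i\wedge y_i)\prod_{i\in J}x_iy_i.\label{Ccrit}
\end{gather}

{\it Noncritical case:} all other regular sequences. Let $I:=\{i:\ell_i/\ell_j\to\infty\}$, let $\tau_i:=\lim(\ell_i/\ell_j)^{1/q_i}\in[0,\infty)$ for $i\in J$, and let $I':=I\cup\{i\in J:\tau_i>0\}$. Then $I\subset\{1,\dots,j-1\}$, while $I'$ contains $1,\dots,j$, and also $j+1$ if $\sum_{i\le j}1/p_i=k$. Hence
\begin{equation}\label{QI}
Q_I<\kappa<Q_{I'}.
\end{equation}
Put $D_n^2:=N^2\ell_j^{Q_I-\kappa}/\prod_{i\in I}n_i$ and
\begin{equation}\label{Cnon}
\mathcal C(x,y):=\prod_{i\in I}(x_i\wedge y_i)\int_{(0,x_J]}\int_{(0,y_J]}\int_{\R^I}r_\infty\big(w,\tau(s-s')\big)^k\,\d w\,\d s'\,\d s .
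\end{equation}
If $I=\emptyset$, the integral over $w$ is absent.

\medskip
In Theorems \ref{T1}--\ref{T4} we assume (A1)--(A3) and (A4)$_k$ with $k\le P$, and $n\to\infty$ is a regular sequence.

\begin{theorem}\label{T1}
For all $x,y\in\R_+^d$,
$$
\Var\Big(S_n^X(x)-\frac{c_k}{k!}S_n^{Y^{\bullet k}}(x)\Big)=o(D_n^2),\qquad D_n^{-2}\Cov\big(S^X_n(x),S^X_n(y)\big)\to\frac{c_k^2}{k!}\,\mathcal C(x,y).
$$
If $a_\infty\ge0$, then $\mathcal C(x,x)>0$.
\end{theorem}

\begin{theorem}\label{T2}
In the noncritical case with $I=\emptyset$, the kernel
$$
h_x(u_1,\dots,u_k):=\int_{(0,x]}\prod_{l=1}^ka_\infty(\tau s-u_l)\,\d s
$$
belongs to $L^2(\R^{dk})$, and
$$
D_n^{-1}S_n^X(x)\limfdd\frac{c_k}{k!}\int_{\R^{dk}}h_x\,\d^kW,
$$
a $k$-tuple It\^o--Wiener integral with respect to Gaussian white noise $W$ on $\R^d$.
\end{theorem}

\begin{theorem}\label{T3}
In the noncritical case with $I\ne\emptyset$, the finite-dimensional distributions of $D_n^{-1}S^X_n(x)$ converge to those of the centered Gaussian RF with covariance $(c_k^2/k!)\,\mathcal C$, where $\mathcal C$ is given by \eqref{Cnon}.
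\end{theorem}

\begin{theorem}\label{T4}
In the critical case,
$$
D_n^{-1}S_n^X(x)\limfdd(c_k^2c_*/k!)^{1/2}B_{H_1,\dots,H_d}(x),
$$
where $H_i=1/2$ for $i\le j$ and $H_i=1$ for $i>j$.
\end{theorem}

Above the rank $P$, the shape of the rectangles plays no role.

\begin{theorem}\label{T5}
Assume (A1)--(A3) and (A4)$_k$ with $P<k\le\infty$. Then $\sigma^2:=\sum_t\Cov(X(0),X(t))\ge0$ converges absolutely and, for any $n\to\infty$,
$$
N^{-1}\Var(S_n^X)\to\sigma^2,\qquad N^{-1/2}S_n^X(x)\limfdd\sigma B_{1/2,\dots,1/2}(x).
$$
\end{theorem}

We do not claim that $\sigma>0$, nor that $\mathcal C\not\equiv0$ when $a_\infty$ changes sign. Theorem~\ref{T2} applies exactly when $k<\sum_{i:\,\ell_i\asymp\ell_1}1/p_i$. Since a nonzero multiple integral of order $k\ge2$ is not Gaussian \cite{np2005}, this gives (R2). Parts (i) and (ii) of the next corollary are the conjecture of \cite{ps2017}.

\begin{corollary}\label{cor}
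Assume (A1)--(A3) and (A4)$_k$. Let $d=2$, $a_\infty\ge0$, $n=(\lambda,\lambda^\gamma)$ and $\gamma_0:=q_1/q_2$.

\smallskip\noindent(i) If $kp_2=1$ and $\gamma>\gamma_0$, then
$$
(\lambda^{2+\gamma}\log\lambda)^{-1/2}S_n^X(x)\limfdd\big(2(\gamma-\gamma_0)\,r_\infty(0,1)^kc_k^2/k!\big)^{1/2}B_{1,1/2}(x).
$$
(ii) If $kp_1=1$ and $\gamma<\gamma_0$, then
$$
(\lambda^{1+2\gamma}\log\lambda)^{-1/2}S_n^X(x)\limfdd\big(2(1-\gamma/\gamma_0)\,r_\infty(1,0)^kc_k^2/k!\big)^{1/2}B_{1/2,1}(x).
$$
(iii) For every $k<P$, $X$ has a scaling transition at $\gamma_0$. For $k=P$ and every $\gamma>0$, the limit of $(\lambda^{1+\gamma}\log\lambda)^{-1/2}S_n^X(x)$ is a positive multiple of $B_{1/2,1/2}(x)$.
\end{corollary}

\section{Examples: excursion sets and two counterexamples}

\paragraph{Example 1. Excursion volumes.} Let the noise be symmetric with $\E|\vep|^{2Q}<\infty$, for instance $\vep=\pm1$, and let $f$ be the density of $Y(0)$. The function $G(x)=\1(|x|>z)$, $z>0$, satisfies (A3)(b) with $\beta=1$. It has $c_1=0$ and $c_2=-2f'(z)$, so its rank is $2$ whenever $f'(z)\ne0$.

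Take for $Y$ the solution of $(-\Delta)^\vartheta Y=\vep$ on $\Z^2$, $0<\vartheta<1/2$. It satisfies (A2) with $q_1=q_2=2-2\vartheta$ and $a_\infty>0$ (\cite{ps2017}, Sec.~4), so $p_1=p_2=2-4\vartheta$. For $n=(\lambda,\lambda^\gamma)$ with $\gamma>1$, the limit of the centered excursion volume is a multiple of $B_{1/2,1/2}$ if $\vartheta\le1/4$ and of $B_{4\vartheta-1/2,1/2}$ if $1/4<\vartheta\le3/8$. It is a double It\^o--Wiener integral if $\vartheta>3/8$. Logarithms appear at $\vartheta=1/4$ and $\vartheta=3/8$.

\paragraph{Example 2. Too few moments.} The exponent $2Q$ in Theorem~\ref{T5} cannot be lowered for any noise. In dimension one, the same threshold marks the appearance of the stable limits found by Surgailis \cite{s2004}, and the mechanism here is the same.

\begin{proposition}\label{mom}
Assume (A1), (A2) and $\E|\vep|^{2Q}=\infty$. For each $m\ge1$ there is a trigonometric polynomial $G$ of Appell rank $2m$ such that $N^{-1}\Var(S_n^X)\to\infty$ as $n\to\infty$.
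\end{proposition}

\paragraph{Example 3. Lattice noise.} When $a_\infty\ge0$, the conclusions of Theorems \ref{T1} and \ref{T5} imply $\Var(S_n^X)=O(\Var(S_n^Y))$, whatever the rank. Even this can fail if Cram\'er's condition is removed from (A3)(a).

\begin{proposition}\label{lattice}
Let $d=2$, $q_1<q_2$, and let the noise in (A1) be integer-valued. There are coefficients satisfying (A2) with $a_\infty(t)=(t_1^2+|t_2|^{2q_2/q_1})^{-q_1/2}$ and a bounded continuous $G$ such that $\Var(S_n^X)/\Var(S_n^Y)\to\infty$ along some sequence $n\to\infty$.
\end{proposition}

\section{Sums of generalized homogeneous functions over rectangles}

The two propositions below extend Proposition 5.1 of \cite{ps2017} to $\Z^d$ and to the critical case. The set $\{w\in\R^I:\rho(w)\le\lambda\}$ has volume $2^{|I|}\lambda^{Q_I}$, and for $\lambda\ge1$ it contains a comparable number of lattice points. Hence $\rho^{-\theta}$ is integrable on $\R^I$ near $0$ if $\theta<Q_I$, and near infinity if $\theta>Q_I$. We use these facts and their lattice analogues freely.

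\begin{proposition}\label{conv}
Assume (A1) and (A2).

\smallskip\noindent(i) $r_\infty$ is continuous on $\R^d\setminus\{0\}$, homogeneous of degree $-p$, and strictly positive if $a_\infty\ge0$. Moreover $\bar r\le C\rho_+^{-p}$ and $r=r_\infty+o(\rho^{-p})$ at infinity. If $b=o(1/\rho)$, then $\sum_u|b(u)b(u+t)|=o(\rho(t)^{-p})$.

\smallskip\noindent(ii) $\Cov(Y^{\bullet k}(0),Y^{\bullet k}(t))=k!\,r_\infty(t)^k+o(\rho(t)^{-kp})$.

\smallskip\noindent(iii) For all large $\lambda$ there is a set $O_\lambda\subset\Z^d$ with $|O_\lambda|\ge c\lambda^Q$ on which $\rho\le C\lambda$ and $1\le\lambda|a|\le2$.
\end{proposition}

\begin{proposition}\label{sums}
Let $k\le P$ and let $n\to\infty$ be regular.

\smallskip\noindent(i) Let $f:\Z^d\to\R$ satisfy $f=f_\infty+o(\rho^{-\kappa})$, where $f_\infty$ is continuous on $\R^d\setminus\{0\}$ and homogeneous of degree $-\kappa$ (possibly zero). Then
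$$
D_n^{-2}\sum_{t\in K_n(x)}\sum_{t'\in K_n(y)}f(t-t')
$$
converges to \eqref{Ccrit} or \eqref{Cnon}, according to the case, with $f_\infty$ in place of $r_\infty^k$. Also $N=o(D_n^2)$.

\smallskip\noindent(ii) Fix $M\ge1$ and put $\Sigma_n(l):=\sum_{|t_i|\le Mn_i,\,i\le d}\rho_+(t)^{-lp}$. Then $\Sigma_n(k)=O(D_n^2/N)$. If $I\ne\emptyset$, then $\Sigma_n(l)=o\big(N(D_n/N)^{2l/k}\big)$ for $1\le l<k$.
\end{proposition}

\section{Covariance structure of the Hoeffding components}

In this section we assume (A1), (A2), and (A3)(a) or (A3)(b). The first proposition controls all components of high order at once.

\begin{proposition}\label{high}
For each $m\ge1$ there is $C$ such that for all $t\in\Z^d$ and $U\subset\Z^d$
$$
\Big|\sum_{B\subset U,\ |B|\ge m}\E G_B(0)G_B(t)\Big|\le C\rho_+(t)^{-(mp\wedge2)}.
$$
\end{proposition}

The second says that the components of a fixed order $m\ge1$ are nearly multilinear. For $|B|=m$ put
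$$
R_B(t):=G_B(t)-c_m\prod_{u\in B}a(t-u)\vep(u),\qquad\Gamma_m(t):=\sum_{|B|=m}\E|R_B(0)R_B(t)|.
$$

\begin{proposition}\label{low}
We have $\Gamma_1(t)=o(\rho(t)^{-p})$. If $\E|\vep|^{2Q}<\infty$, then $\sum_t\Gamma_m(t)<\infty$ for every $m\ge1$.
\end{proposition}

\section{Proofs of Theorems \ref{T1}--\ref{T5} and Corollary \ref{cor}}

Case (A3)(c) will be reduced to polynomials, which satisfy (A3)(b). If the noise is Gaussian and $A_l$ are the monic Hermite polynomials for the law of $Y(0)$, then $X=\sum_{l\ge k}c_lA_l(Y)/l!$ and $\E A_l(Y(0))A_{l'}(Y(t))=\1(l=l')\,l!\,r(t)^l$. So the covariance of the tail $\sum_{l>m}c_lA_l(Y)/l!$ is bounded in absolute value by
\begin{equation}\label{tail}
\delta_m|r(t)/r(0)|^{m+1},
\end{equation}
where $\delta_m\to0$ is the variance of the tail.

\pf{Proof of Theorem \ref{T1}} In cases (a) and (b), since $c_m=0$ for $1\le m<k$,
$$
X(t)-\frac{c_k}{k!}Y^{\bullet k}(t)=\sum_{m=1}^k\sum_{|B|=m}R_B(t)+\sum_{|B|>k}G_B(t).
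$$
By Proposition~\ref{high} and $\kappa\le Q<2$, the last sum has covariance $o(\rho^{-\kappa})$. Its partial sums thus have variance $o(D_n^2)$, by Proposition~\ref{sums}(i) with $f_\infty=0$. If $k=1$, the same argument applies to the first sum by Proposition~\ref{low}. If $k\ge2$, that proposition shows that its partial sums have variance $O(N)=o(D_n^2)$. In case (c), \eqref{tail} with $m=k$ lets us replace $G$ by $c_kA_k/k!$. This proves the first assertion. The others follow from Propositions \ref{conv} and \ref{sums}(i).\epf

\pf{Proof of Theorem \ref{T2}} By Theorem~\ref{T1} it suffices to consider
\begin{equation}\label{form}
D_n^{-1}S_n^{Y^{\bullet k}}(x)=\sum_{u_1,\dots,u_k\text{ distinct}}f_n(u)\,\vep(u_1)\cdots\vep(u_k),\qquad f_n(u):=D_n^{-1}\sum_{t\in K_n(x)}\prod_{l=1}^ka(t-u_l).
\end{equation}
Put $\lambda:=\ell_j$ and $\tilde f_n(u):=\lambda^{kQ/2}f_n(\lfloor\lambda\circ u_1\rfloor,\dots,\lfloor\lambda\circ u_k\rfloor)$ for $u\in\R^{dk}$. We use the standard criterion that such a form converges in law to $\int h\,\d^kW$ if $\tilde f_n\to h$ in $L^2(\R^{dk})$; see \cite{gks2012}, Proposition 14.3.2, and \cite{ps2017}, Proposition 7.1. The dimension plays no role in it: one approximates $h$ by step functions on products of disjoint boxes and applies the CLT to the sums of the noise over these boxes. By linearity and the Cram\'er--Wold device, it is enough to prove $\tilde f_n\to h_x$ for each $x$.

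Let $a_\lambda(u):=\lambda a(\lceil\lambda\circ u\rceil)$. By (A2),
\begin{equation}\label{al}
|a_\lambda|\le C/\rho\quad\text{and}\quad a_\lambda\to a_\infty\ \text{ a.e., hence in }L^1_{\rm loc}(\R^d).
\end{equation}
Since $D_n=N\lambda^{-\kappa/2}$ and $kQ+\kappa=2k$,
$$
\tilde f_n(u)=\int\1\big(\lceil ns\rceil\in K_n(x)\big)\prod_{l=1}^ka_\lambda(z_n(s)-u_l)\,\d s,\qquad z_n(s):=\lambda^{-1}\circ\lceil ns\rceil\to\tau s .
$$
By \eqref{QI}, $\rho(\tau(s-s'))^{-\kappa}$ is integrable on $(0,x]^2$. Fubini's theorem therefore gives $h_x\in L^2$ and $\|h_x\|^2=\mathcal C(x,x)$. By Proposition~\ref{sums}(i) with $f=r^k$, $\|\tilde f_n\|^2\to\mathcal C(x,x)$.

For $\phi\in C_c(\R^d)$, \eqref{al} shows that $\int a_\lambda(z_n(s)-u)\phi(u)\,\d u\to\int a_\infty(\tau s-u)\phi(u)\,\d u$, boundedly in $s\in(0,x]$. Testing against products of such functions, we see that $\tilde f_n\to h_x$ weakly. Together with the convergence of norms this gives convergence in $L^2$.\epf

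\pf{Proof of Theorems \ref{T3} and \ref{T4}} In both theorems $I\ne\emptyset$. By Theorem~\ref{T1}, it suffices to show that a finite linear combination of the forms \eqref{form} is asymptotically normal when its limit variance is positive. Its kernel $f_n$, set to zero on the diagonals, is symmetric and satisfies
$$
|f_n(u)|\le CD_n^{-1}\sum_{t\in K}\prod_{l=1}^k|a(t-u_l)|,\qquad K:=K_n(M,\dots,M),
$$
for some $M\ge1$. If $k=1$, then $\sup|f_n|\le CN^{1/2}/D_n\to0$ by the Cauchy--Schwarz inequality, and Lindeberg's theorem applies.

For $k\ge2$ we use the following result of Nourdin, Peccati and Reinert (\cite{npr2010}, Proposition 1.6 and Theorem 1.10), which builds on \cite{np2005}. Multilinear forms in standardized i.i.d.\ r.v.'s, with finitely supported symmetric kernels $f_n$ vanishing on the diagonals, are asymptotically normal if their variances have a positive finite limit and the contractions
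$$
(f_n\star_lf_n)(v,v'):=\sum_{u\in(\Z^d)^l}f_n(u,v)f_n(u,v'),\qquad1\le l<k,
$$
tend to $0$ in $\ell^2$. We may restrict $f_n$ to a large finite box at a negligible cost in $L^2$, and this preserves the bound on $|f_n|$. That bound gives
$$
\|f_n\star_lf_n\|^2\le CD_n^{-4}\sum_{t^1,\dots,t^4\in K}\bar r(t^1-t^2)^l\,\bar r(t^1-t^3)^{k-l}\,\bar r(t^3-t^4)^l\,\bar r(t^2-t^4)^{k-l}.
$$
As in the proof of the Breuer--Major theorem in \cite{np2012}, Ch.~7, bound the product of the first two factors by $\bar r(t^1-t^2)^k+\bar r(t^1-t^3)^k$ and sum over $t^1,t^2,t^3,t^4$ in turn. The result is at most $CD_n^{-4}N\Sigma_n(k)\Sigma_n(l)\Sigma_n(k-l)$, which tends to $0$ by Proposition~\ref{sums}(ii).\epf

\pf{Proof of Theorem \ref{T5}} The conclusion holds for centered, stationary, finitely dependent RFs with finite variance (apply \cite{b1982} after truncation). By the usual approximation argument, it passes from RFs $X_M$ to an RF $X$ with summable covariance provided that
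\begin{equation}\label{appr}
\sum_t\big|\Cov\big(X(0)-X_M(0),X(t)-X_M(t)\big)\big|\to0,\qquad M\to\infty .
\end{equation}
Consider cases (a) and (b). Let $m:=\lfloor P\rfloor+1$, so that $2\le m\le k$ and $mp\wedge2>Q$. Put $r_U(t):=\sum_{\emptyset\ne B\subset U}\E G_B(0)G_B(t)$. Since $G_B=R_B$ for $1\le|B|<m$, Propositions \ref{high} and \ref{low} give
$$
\sum_t\sup_U|r_U(t)|<\infty.
$$
In particular $X$ has summable covariance. Let $\Lambda:=[-M,M]^d\cap\Z^d$ and $X_M(t):=\E[X(t)\mid\vep(u),u\in t+\Lambda]$. This RF is finitely dependent. By \eqref{hoef}, the covariance in \eqref{appr} equals
$$
r_{\Z^d}(t)-r_\Lambda(t)-r_{t+\Lambda}(t)+r_{\Lambda\cap(t+\Lambda)}(t).
$$
It tends to $0$ for each $t$ because $X_M(0)\to X(0)$ in $L^2$. Dominated convergence gives \eqref{appr}.

In case (c), let $X_M$ be the Hermite expansion truncated at degree $M$. The theorem has just been proved for $X_M$. Summability of the covariance and \eqref{appr} follow from \eqref{tail} and $\sum_t|r(t)|^m<\infty$.\epf

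\pf{Proof of Corollary \ref{cor}} We keep the original labels of the coordinates. Case (i) is critical with $I=\{2\}$, and
$$
D_n^2=(\gamma q_2-q_1)\lambda^{2+\gamma}\log\lambda,\qquad c_*=r_\infty(0,1)^k\int_{1<|w|^{q_2}\le\e}\frac{\d w}{|w|}=\frac2{q_2}r_\infty(0,1)^k.
$$
So (i) follows from Theorem~\ref{T4}, as do (ii) and the case $k=P$.

Let $k<P$. For $\gamma>\gamma_0$ the limit of $D_n^{-1}S_n^X(x)$ does not depend on $\gamma$. By \eqref{Ccrit}, \eqref{Cnon} and homogeneity, its covariance is a positive multiple of that of $B_{H_1,H_2}$, where $(H_1,H_2)=(1,1-kp_2/2)$ if $kp_2\le1$ and $(H_1,H_2)=(1+(\gamma_0-kp_1)/2,1/2)$ if $kp_2>1$. In both cases $H_1>H_2$. By symmetry $H_1<H_2$ for $\gamma<\gamma_0$, so the two limits are not proportional.\epf

\section{Proofs of Propositions \ref{conv}, \ref{sums}, \ref{high}, \ref{low}, \ref{mom} and \ref{lattice}}

\pf{Proof of Proposition \ref{conv}} (i) Suppose $|f_\lambda|,|f'_\lambda|\le C/\rho$ and $f_\lambda\to0$ a.e. Then
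\begin{equation}\label{unif}
\sup_{\rho(z)=1}\int|f_\lambda(u)f'_\lambda(u+z)|\,\d u\to0 .
\end{equation}
Indeed, for small $\delta$ the set $\rho(u+z)<\delta$ contributes at most $C\delta^{Q-1}$. Off this set $|f'_\lambda(u+z)|\le C_\delta/\rho_+(u)$, and $1/(\rho\rho_+)$ is integrable.

For $t\in\Z^d\setminus\{0\}$, $\lambda=\rho(t)$ and $z=\lambda^{-1}\circ t$ we have $\lambda^pr(t)=\int a_\lambda(u)a_\lambda(u+z)\,\d u$. Homogeneity of $r_\infty$ is a change of variables, so \eqref{al} and \eqref{unif} give $r=r_\infty+o(\rho^{-p})$. The same argument for $|a|$ and $|b|$ gives the other two estimates.

Approximate $a_\infty$ a.e.\ by functions in $C_c(\R^d)$ bounded by $C/\rho$. Then \eqref{unif} shows that $r_\infty$ is a uniform limit of continuous functions on $\{\rho=1\}$, so it is continuous. If $a_\infty\ge0$, it is positive on some ball $O$. For large $\lambda$ the open sets $\lambda\circ O$ and $\lambda\circ O-t$ intersect, so $r_\infty(t)>0$.

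(ii) For $k\ge2$, the covariance differs from $k!\,r(t)^k$ by at most
$$
C\bar r(t)^{k-1}\sup_u|a(u)a(u+t)|\le C\rho_+(t)^{-(k-1)p-1},
$$
and $p<1$.

(iii) By homogeneity, $a_\infty$ has a continuity point at which $|a_\infty|=3/2$. Take a small ball $O$ around it and let $O_\lambda:=(\lambda\circ O)\cap\Z^d$.\epf

\pf{Proof of Proposition \ref{sums}} (i) The double sum equals $\sum_tf(t)\prod_im_i(t_i)$, where $m_i(t_i)$ counts the pairs of integers $1\le s\le n_ix_i$, $1\le s'\le n_iy_i$ with $s-s'=t_i$. This count vanishes unless $|t_i|\le Cn_i$, and
$$
m_i(t_i)=n_i\pi_i(t_i/n_i)+O(1),\qquad\pi_i(z):={\rm Leb}\big((0,x_i]\cap(z,z+y_i]\big).
$$

{\it Noncritical case.} Let $\lambda:=\ell_j$. Write the sum as an integral over $z\in\R^d$, with $t_i=\lceil\lambda^{1/q_i}z_i\rceil$ for $i\in I$ and $t_i=\lceil n_iz_i\rceil$ for $i\in J$. After division by $D_n^2$, the integrand is $\lambda^\kappa f(t)\prod_im_i(t_i)/n_i$. It converges a.e.\ to
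$$
f_\infty(z_I,\tau z_J)\prod_{i\in I}(x_i\wedge y_i)\prod_{i\in J}\pi_i(z_i).
$$
It is dominated by $C\rho(z_{I'})^{-\kappa}\1(|z_J|\le C)$, which is integrable by \eqref{QI}. This gives \eqref{Cnon}. Also $D_n^2/N\ge c\lambda^{Q_{I'}-\kappa}\to\infty$.

{\it Critical case.} Let $N_J:=\prod_{i\in J}n_i$ and $L:=\log(\ell_j/\ell_{j+1})$. Then $D_n^2=NN_JL$, so $N=o(D_n^2)$. Fix a large $M$ and split the range $|t_i|\le Cn_i$ into three parts.

First let $\rho(t_I)\le M\ell_{j+1}$. If $j=d$, this part has a bounded number of points. If $j<d$, then for fixed $t_J$ the sum of $\rho_+(t)^{-\kappa}$ over $t_I$ is at most $C_M+C\log_+\big(n_{j+1}/(1\vee|t_{j+1}|)\big)$, because $Q_I=\kappa$. Summation over $t_J$ gives at most $C_MN_J$.

Next let $\rho(t_I)>\ell_j/M$. The sum of $\rho(t)^{-\kappa}$ over $t_1,\dots,t_{j-1}$ is at most $C_M\ell_j^{-1/q_j}=C_M/n_j$. Summation over $t_j$ and $t_J$ again gives at most $C_MN_J$. Since $\prod_im_i\le CN$, these two parts contribute $o(D_n^2)$.

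Finally let $M\ell_{j+1}<\rho(t_I)\le\ell_j/M$. Here $\rho(t_I)>M$, $\rho(t_J)\le C\rho(t_I)/M$, and $|t_i|/n_i\le M^{-1/q_i}$ for $i\in I$. By homogeneity and uniform continuity of $f_\infty$ near $\{\rho=1\}$, for large $n$ and all $w\in t_I+[0,1)^I$,
$$
\Big|f(t)\prod_{i\in I}\frac{m_i(t_i)}{n_i}-f_\infty(w)\prod_{i\in I}(x_i\wedge y_i)\Big|\le\delta_M\rho(w)^{-\kappa},
$$
where $\delta_M\to0$ as $M\to\infty$. For $i\in J$ we have $\sum_{t_i}m_i(t_i)\sim n_i^2x_iy_i$. The measures $f_\infty(w)\,\d w$ and $\rho(w)^{-\kappa}\d w$ on $\R^I$ are invariant under dilations. Their integrals over a shell $\{\alpha<\rho\le\alpha'\}$ are therefore $\log(\alpha'/\alpha)$ times those over $\{1<\rho\le\e\}$. Replacing the union of the unit cubes by the shell changes the integrals by $O(1)$, and our shell has $\log(\alpha'/\alpha)=L-2\log M$. Letting $n\to\infty$ and then $M\to\infty$ gives \eqref{Ccrit}.

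(ii) The bound on $\Sigma_n(k)$ follows from (i) with $f=\rho_+^{-\kappa}$ and $x_i=y_i=2M$. Suppose $I\ne\emptyset$. Since $\prod_{i\in I}n_i\le\ell_1^{Q_I}$, the quantity $\ell_1^\kappa D_n^2/N^2$ is at least $L$ in the critical case and at least $(\ell_1/\ell_j)^{\kappa-Q_I}$ otherwise. So it tends to infinity. Apply H\"older's inequality on $|t_1|\le\delta n_1$, and use $\rho(t)\ge\delta^{q_1}\ell_1$ elsewhere. For large $n$ we get
$$
\Sigma_n(l)\le(C\delta N)^{1-l/k}\Sigma_n(k)^{l/k}+C_\delta N\ell_1^{-lp}\le N(D_n/N)^{2l/k}\big(C\delta^{1-l/k}+o(1)\big).
$$
Now let $\delta\to0$.\epf

The proofs of Propositions \ref{high} and \ref{low} rest on two smoothing lemmas, in which we assume (A1), (A2), and (A3)(a) or (b). For functions on $\R^\nu$, $\nu\in\{1,2\}$, put
$$
w(z):=\prod_{i\le\nu}(1+|z_i|)^\beta,\qquad|h|_l:=\max_{|\alpha|\le l}\sup_z|\partial^\alpha h(z)|/w(z).
$$
Note that $w(z+z')\le w(z)w(z')$.

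Let $\mu$ be the law of $\vep$. Restrict $\mu$ to a large interval $[-R,R]$, and multiply its parts on $[-R,0]$ and $(0,R]$ by positive constants so as to obtain a centered nondegenerate probability measure $\mu_0$. Then $\mu=\varpi\mu_0+(1-\varpi)\mu_1$ for some $\varpi\in(0,1)$ and a centered law $\mu_1$ with a finite moment of order $2\beta$. Let $\varphi_0$ be the characteristic function of $\mu_0$, and set
$$
\mathcal J:=[1,\infty)\ \text{ in case (a)},\qquad\mathcal J:=[\delta_0/8,\delta_0]\ \text{ in case (b)}.
$$
We can choose $R$ and $\delta_0>0$ so that $|\varphi_0|\le\varrho$ on $\mathcal J$ for some $\varrho\in(0,1)$. In case (b) this follows from nondegeneracy. In case (a) it follows from Cram\'er's condition and
$$
1-|\varphi_0(z)|^2=\iint\big(1-\cos z(x-y)\big)\mu_0(\d x)\mu_0(\d y)\ge c_R\big(1-|\E\e^{\i z\vep}|^2-4\,{\rm P}(|\vep|>R)\big).
$$

\begin{lemma}\label{smooth1}
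Let $Z=\sum_iv_i\vep_i$, where $\vep_i$ are independent copies of $\vep$, $v_i\in\R^\nu$ and $\sum_i|v_i|^2\le C$. Let $\mathcal M$ be a smooth function on $\R^\nu$ that is bounded together with each of its derivatives. Suppose that for some $\eta>0$
\begin{equation}\label{count}
\mathcal N(\xi):=\#\{i:|\langle\xi,v_i\rangle|\in\mathcal J\}\ge c|\xi|^\eta-C,\qquad\xi\in\operatorname{supp}\mathcal M .
\end{equation}
Then $\mathcal M(\xi)\,\E\e^{\i\langle\xi,Z\rangle}$ is the Fourier transform of a smooth integrable function $f$, and
$$
h(z):=\int\prod_{i\le\nu}F_i(z_i+y_i)f(y)\,\d y\quad\text{satisfies}\quad|h|_l\le C_l\prod_{i\le\nu}\|F_i\|_\beta,\qquad l\ge0.
$$
The constants $C_l$ depend only on $\mu$, $\beta$ and the bounds in the hypotheses.
\end{lemma}

\pf{Proof} Write $\vep_i=\theta_i\vep_i^0+(1-\theta_i)\vep_i^1$ with independent $\theta_i\sim{\rm Bernoulli}(\varpi)$, $\vep_i^0\sim\mu_0$ and $\vep_i^1\sim\mu_1$. Split $Z=Z^0+Z^1$ accordingly. Given $\theta=(\theta_i)$, the two parts are independent, and $\E[w(Z^1)\mid\theta]\le C$ by Rosenthal's inequality.

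The conditional characteristic function of $Z^0$ is $\varphi_\theta(\xi)=\prod_i\varphi_0(\langle\xi,v_i\rangle)^{\theta_i}$. Since $\mu_0$ is centered and has compact support, the first derivatives of the $i$th factor are $O(|v_i|^2|\xi|)$ and its higher derivatives are $O(|v_i|^2)$. Each term of the Leibniz expansion of $\partial^\alpha\varphi_\theta$ has at most $|\alpha|$ differentiated factors. Hence
$$
|\partial^\alpha\varphi_\theta(\xi)|\le C_\alpha(1+|\xi|)^{|\alpha|}\varrho^{\mathcal N_\theta(\xi)},
$$
where $\mathcal N_\theta(\xi)$ is the sum of $\theta_i$ over the indices counted in \eqref{count}. On $\operatorname{supp}\mathcal M$ we have
$$
\E\varrho^{\mathcal N_\theta(\xi)}=(1-\varpi+\varpi\varrho)^{\mathcal N(\xi)}\le C\e^{-c|\xi|^\eta}.
$$
Thus $\E\int(1+|\xi|)^l|\partial^\alpha(\mathcal M\varphi_\theta)|\,\d\xi\le C_{l,\alpha}$ for all $l,\alpha$. Consequently, every Schwartz seminorm of the inverse Fourier transform $f_\theta$ of $\mathcal M\varphi_\theta$ has bounded expectation. The function $f:=\E f_\theta(\cdot-Z^1)$ has the required Fourier transform, and conditioning on $\theta$ gives $\int w|\partial^\alpha f|\le C_\alpha$ for all $\alpha$.

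The supremum of a function on a unit cube is bounded by the integrals over the cube of its derivatives of order at most $\nu$. So $\sum_{y\in\Z^\nu}w(y)\sup_{y+[0,1]^\nu}|\partial^\alpha f|\le C_\alpha$. To bound $|h|_l$, put the derivatives on $f$ and integrate cube by cube.\epf

Let $\vep'$ be an independent copy of the noise. For $V\subset\Z^d$, let $\vep^V$ equal $\vep$ on $V$ and $\vep'$ off $V$. For fixed $t$ put
$$
Z^{A,V}:=\sum_{u\notin A}\big(a(-u)\vep(u),\ a(t-u)\vep^V(u)\big)\in\R^2 .
$$
Fix an even real Schwartz function $\chi$ whose Fourier transform $\hat\chi$ is $1$ on $[-1,1]$ and $0$ off $[-2,2]$, and let $\chi_T(x):=T\chi(Tx)$. Define
$$
F^T:=0\ \text{ in case (a)},\qquad F^T:=F-\chi_T*F\ \text{ in case (b)},\qquad\Phi_F:=F\otimes F-F^T\otimes F^T .
$$

\begin{lemma}\label{smooth2}
Let $\|F\|_\beta<\infty$, and in case (b) let also $F=O(w)$. The following hold for all $l,m\ge0$, uniformly in $t$, $V$ and $|A|\le m$.

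\smallskip\noindent(i) The r.v.\ $Y^A(t):=\sum_{u\notin A}a(t-u)\vep(u)$ has a smooth density, and $|\E F(\cdot+Y^A(t))|_l\le C_{l,m}\|F\|_\beta$.

\smallskip\noindent(ii) There is $\eta_0>0$ such that if $T:=\eta_0\rho(t)\ge1$, then $|\E\Phi_F(\cdot+Z^{A,V})|_l\le C_{l,m}\|F\|_\beta^2$.
\end{lemma}

\pf{Proof} (i) Apply Lemma~\ref{smooth1} with $\mathcal M=1$. Condition \eqref{count} holds with $\eta=Q$ by Proposition~\ref{conv}(iii), taking $\lambda=|\xi|$ in case (a) and $\lambda=4|\xi|/\delta_0$ in case (b).

(ii) Take $\mathcal M=1$ in case (a) and $\mathcal M(x,y)=1-(1-\hat\chi(x/T))(1-\hat\chi(y/T))$ in case (b). The derivatives of $\mathcal M$ are bounded uniformly in $T\ge1$. By Fubini's theorem, $\E\Phi_F(\cdot+Z^{A,V})$ is the function $h$ of Lemma~\ref{smooth1} with $F_1=F_2=F$. It remains to check \eqref{count} for large $\xi=(x,y)$. Exchanging the two coordinates amounts to replacing $t$ by $-t$, so we may assume $|x|\ge|y|$.

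A site $u=-s\notin A$ contributes the vector $(a(s),a(s+t))$ if $u\in V$, and the two vectors $(a(s),0)$ and $(0,a(s+t))$ otherwise. Call $s$ {\it good} if both $|xa(s)|$ and $|xa(s)+ya(s+t)|$ belong to $\mathcal J$. It suffices to find $c|x|^\eta$ good points.

{\it Case (a).} Let $b:=\max_i1/q_i$. Since $d\ge2$, we have $b<Q$. The coordinates of points of $O_\lambda$ are $O(\lambda^b)$. Let $L:=\lceil C_1\lambda^b\rceil$ with $C_1$ large. As $t\ne0$, for $s\in O_\lambda$ some coordinate of $s+Lt$ exceeds $C_1\lambda^b/2$ in absolute value, whence $|a(s+Lt)|\le1/(2\lambda)$. But $|a(s)|\ge1/\lambda$, so one of the points $s'=s+it$, $0\le i<L$, satisfies
$$
|a(s')|-|a(s'+t)|\ge1/(2\lambda L).
$$
For $\lambda=c|x|^{1/(1+b)}$ with $c$ small, the right side is at least $1/|x|$. Then $s'$ is good, because $|y|\le|x|$. Each $s'$ arises from at most $L$ points $s$. So there are at least $c\lambda^{Q-b}$ good points.

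{\it Case (b).} On $\operatorname{supp}\mathcal M$ we have $|y|\le2T$. Let $\lambda:=4|x|/\delta_0$, so that $|xa(s)|\in[\delta_0/4,\delta_0/2]$ on $O_\lambda$. If $s\in O_\lambda$ is not good, then $|ya(s+t)|>\delta_0/8$ and hence $\rho_+(s+t)\le C|y|$. There are at most $C|y|^Q$ such points. So there is $\eta_1>0$ such that at least half of $O_\lambda$ is good whenever $|y|\le\eta_1|x|$. If instead $|y|>\eta_1|x|$, a point $s\in O_\lambda$ that is not good would give
$$
\rho(t)\le C\big(\rho(s)+\rho(s+t)\big)\le C|x|\le2C\eta_0\rho(t)/\eta_1 .
$$
This is impossible for small $\eta_0$, so all of $O_\lambda$ is good.\epf

Let $\Delta_zh:=h(\cdot+z)-h$. Considering $|z|\le1$ and $|z|>1$ separately, we get $|\Delta_zh|_l\le C(|z|+|z|^\beta)|h|_{l+1}$. Hence, for $|\alpha|\le\sup|a|$,
\begin{equation}\label{diff}
|\Delta_{\alpha x}h|_l\le C|\alpha|(1+|x|)^\beta|h|_{l+1}.
\end{equation}
On $\R^2$ the same bound holds for the differences $\Delta^{(1)}$, $\Delta^{(2)}$ in each variable.

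The operator $\Pi_B$ annihilates any function that does not depend on one of the $\vep(u)$, $u\in B$. So, with $z_u:=a(t-u)\vep(u)$,
\begin{equation}\label{rep}
F_B(t)=\Pi_B\Big[\Big(\prod_{u\in B}\Delta_{z_u}\Big)g^F_B(0)\Big],\qquad g_B^F(x):=\E F(x+Y^B(t)).
\end{equation}
By \eqref{diff} and Lemma~\ref{smooth2}(i), $\E F_B(t)^2\le C_{|B|}\|F\|_\beta^2\prod_{u\in B}a(t-u)^2$. Therefore
\begin{equation}\label{lowF}
\sum_{|B|<m}\E F_B(t)^2\le C_m\|F\|_\beta^2 .
\end{equation}

\pf{Proof of Proposition \ref{high}} The series converges absolutely and is bounded by $\E G(Y(0))^2$. We may thus assume that $U$ is finite and $T=\eta_0\rho(t)\ge1$. Put
$$
\gamma_B:=\E G_B(0)G_B(t)-\E G^T_B(0)G^T_B(t).
$$

{\it Step 1: interpolation.} The two coordinates of $Z^{\emptyset,V}$ are independent given $\vep(u)$, $u\in V$. By \eqref{hoef},
$$
\Psi(V):=\E\Phi_G(Z^{\emptyset,V})=\sum_{B\subset V}\gamma_B .
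$$
Let $|A|=m$ and $A\cap V=\emptyset$, and put $h:=\E\Phi_G(\cdot+Z^{A,V})$. Inclusion--exclusion gives
$$
\sum_{B\subset V}\gamma_{A\cup B}=\sum_{A'\subset A}(-1)^{|A\setminus A'|}\Psi(V\cup A')=\Big(\prod_{u\in A}\mathcal L_u\Big)h(0),
$$
where, with $\alpha=a(-u)$ and $\alpha'=a(t-u)$,
$$
\mathcal L_uh:=\E h\big(\cdot+(\alpha\vep,\alpha'\vep)\big)-\E h\big(\cdot+(\alpha\vep,\alpha'\vep')\big)=\E\,\Delta^{(1)}_{\alpha\vep}\big(\Delta^{(2)}_{\alpha'\vep}-\Delta^{(2)}_{\alpha'\vep'}\big)h .
$$
By \eqref{diff} and $\E|\vep|^{2\beta}<\infty$, we have $|\mathcal L_uh|_l\le C|\alpha\alpha'|\,|h|_{l+2}$. Lemma~\ref{smooth2}(ii) now yields
\begin{equation}\label{AV}
\Big|\sum_{B\subset V}\gamma_{A\cup B}\Big|\le C\prod_{u\in A}|a(-u)a(t-u)| .
\end{equation}
Apply Taylor's formula of order $m$ on $[0,1]$ to the polynomial $s\mapsto\sum_{B\subset U}s^{|B|}\gamma_B$. For some $s\in[0,1]$,
$$
\sum_{B\subset U,\ |B|\ge m}\gamma_B=\sum_{A\subset U,\ |A|=m}\ \sum_{B\subset U\setminus A}s^{|B|}\gamma_{A\cup B}.
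$$
The inner sum is the mean of $\sum_{B\subset V}\gamma_{A\cup B}$ when $V$ contains each point of $U\setminus A$ independently with probability $s$. By \eqref{AV},
\begin{equation}\label{step1}
\Big|\sum_{B\subset U,\ |B|\ge m}\gamma_B\Big|\le C\bar r(t)^m\le C\rho(t)^{-mp}.
\end{equation}
This completes the proof in case (a).

{\it Step 2: high frequencies in case (b).} Since $Y(0)$ has a density, we may take $G$ right-continuous. Let $|\d G|$ be its variation measure. From $G^T(x)=\int\chi_T(y)(G(x)-G(x-y))\,\d y$ we get
$$
|G^T(x)|\le\int\Big(\int_{|y|\ge|x-s|}|\chi_T(y)|\,\d y\Big)|\d G|(\d s)\le C\int(1+T|x-s|)^{-\beta-2}\,|\d G|(\d s).
$$
Let $\psi$ be the convolution of $(1+|x|)^{-\beta-2}$ with a nonzero nonnegative Schwartz function whose Fourier transform is supported in $[-1,1]$. Then $\psi(x)\asymp(1+|x|)^{-\beta-2}$ and $\chi*\psi=\psi$. For a suitable $C$, the function $H(x):=C\int\psi(T(x-s))\,|\d G|(\d s)$ satisfies
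$$
|G^T|\le H\le Cw,\qquad H^T=0,\qquad\|H\|_\beta\le C\int\psi(Ty)(1+|y|)^\beta\,\d y\le C/T .
$$
In particular $\Phi_H=H\otimes H$. By Lemma~\ref{smooth2}(ii) applied to $H$,
$$
\Big|\sum_{B\subset U}\E G^T_B(0)G^T_B(t)\Big|=\big|\E(G^T\otimes G^T)(Z^{\emptyset,U})\big|\le\E\Phi_H(Z^{\emptyset,U})\le CT^{-2}.
$$
The terms with $|B|<m$ contribute at most $C\|G^T\|_\beta^2\le CT^{-2}$ in absolute value, by \eqref{lowF} and the Cauchy--Schwarz inequality. So the terms with $|B|\ge m$ sum to $O(\rho(t)^{-2})$. Together with \eqref{step1}, this proves the proposition.\epf

\pf{Proof of Proposition \ref{low}} Let $\omega(z):=z^2$ for $|z|\le1$ and $\omega(z):=|z|^\beta$ for $|z|>1$. Since $\beta\ge1$, the operator $\Theta_zh:=\Delta_zh-zh'$ satisfies $|\Theta_zh|_l\le C\omega(z)|h|_{l+2}$.

Let $|B|=m$, $g_B:=g_B^G$ and $\zeta:=\sum_{u\in B}z_u$. We have $g(x)=\E g_B(x+\zeta)$ and $\E\zeta=0$. Hence, by Lemma~\ref{smooth2}(i) and $\omega(z)\le z^2+|z|^{2\beta}$,
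$$
|c_m-g_B^{(m)}(0)|=|\E\,\Theta_\zeta g_B^{(m)}(0)|\le C\,\E\omega(\zeta)\le C\sum_{u\in B}a(t-u)^2 .
$$
In \eqref{rep}, replace the operators $\Delta_{z_u}$ one at a time by $z_u\,\d/\d x$, and then replace $g_B^{(m)}(0)$ by $c_m$. This gives
\begin{equation}\label{RB}
|R_B(t)|\le C\sum_{u\in B}\omega_{t-u}(\vep(u))\prod_{v\in B\setminus\{u\}}|a(t-v)|(1+|\vep(v)|)^\beta,
\end{equation}
where $\omega_s(x):=\omega(a(s)x)+a(s)^2(1+|x|)$. The bound survives the application of $\Pi_B$, because the mean of each factor is at most a constant times its infimum.

For $m=1$, \eqref{RB} gives $\Gamma_1(t)\le C\sum_ub(u)b(u+t)$ with $b(s)^2:=\E\omega_s(\vep)^2$. As $\alpha\to0$, the ratio $\omega(\alpha\vep)/|\alpha|$ tends to $0$ and is dominated by $C(1+|\vep|)^\beta\in L^2$. So $b=o(1/\rho)$, and Proposition~\ref{conv}(i) gives the first assertion.

For the second, let $K$ be a cube in $\Z^d$. By \eqref{RB} and $\bar r\le C$,
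\begin{align*}
\sum_{t,t'\in K}\Gamma_m(t-t')&=\sum_{|B|=m}\E\Big(\sum_{t\in K}|R_B(t)|\Big)^2\\
&\le C\sum_{t,t'\in K}\sum_u\E\big[\omega_{t-u}(\vep)\omega_{t'-u}(\vep)\big]\,\bar r(t-t')^{m-1}\le C|K|\,\E\Big(\sum_s\omega_s(\vep)\Big)^2 .
\end{align*}
Since $\beta\ne Q$ and $Q<2$,
$$
\sum_s\omega(a(s)x)\le C\sum_{\rho_+(s)\le|x|}\frac{|x|^\beta}{\rho_+(s)^\beta}+C\sum_{\rho_+(s)>|x|}\frac{x^2}{\rho_+(s)^2}\le C(1+|x|)^{\beta\vee Q}.
$$
So the last expectation is finite. Divide by $|K|$, let $K$ grow, and apply Fatou's lemma.\epf

\pf{Proof of Proposition \ref{mom}} Let $\varphi_Y$ be the characteristic function of $Y(0)$. Choose $\theta>0$ so small that $\varphi_Y(l\theta)\ne0$ for $|l|\le m$. Write $(1-\cos\theta x)^m=\sum_{|l|\le m}b_l\e^{\i l\theta x}$ and put $G(x):=\sum_lb_l\e^{\i l\theta x}/\varphi_Y(l\theta)$. Then $G$ is real and $g(x)=(1-\cos\theta x)^m$, so the rank is $2m$.

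Since $G''$ is bounded, $\sup|g_{\{u\}}-g|\le Ca(t-u)^2$. Also $0\le g(x)\le Cx^2$. With $K:=K_n(1,\dots,1)$, the component of $S^X_n$ indexed by $\{u\}$ therefore equals $\sum_{t\in K}g(a(t-u)\vep(u))+O(1)$, uniformly in $u$ and $n$. For fixed $M$, there are $N(1+o(1))$ sites $u$ such that $K-u$ contains all lattice points with $|s|\le M$. Using $g\ge0$ and letting $M\to\infty$, we get
$$
\liminf_{n\to\infty}N^{-1}\Var(S_n^X)\ge\tfrac12\,\E\Big(\sum_sg(a(s)\vep)\Big)^2-C .
$$
By Proposition~\ref{conv}(iii) with $\lambda=\theta|x|$, we have $\sum_sg(a(s)x)\ge c|x|^Q$ for large $|x|$. So the right side is infinite.\epf

\pf{Proof of Proposition \ref{lattice}} Put $L_m:=2^{m!}$ and $h_m:=m/L_m$ for $m\ge1$, and $h_0:=1$. Let $b_m:=a_\infty\wedge h_m$, with $a_\infty(0)=\infty$. Define
$$
a:=\sum_{m\ge1}L_m^{-1}\lfloor L_m(b_{m-1}-b_m)\rfloor=b_0-\sum_{m\ge1}e_m .
$$
The rounding error $e_m$ takes values in $[0,1/L_m]$ and vanishes off the finite set $\{a_\infty>h_m\}\subset\Z^2$. If $m(t)$ is the least $m\ge1$ with $a_\infty(t)>h_m$, then $\sum_me_m(t)\le2/L_{m(t)}\le2a_\infty(t)/m(t)$. So (A2) holds.

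Write $\|\cdot\|$ for the norm of $\ell^2(\Z^2)$. We have $\|e_l\|\le CL_l^{-1}h_l^{-Q/2}\le CL_l^{-p/2}$, so $\bar e_m:=\sum_{l>m}e_l$ satisfies $L_m\|\bar e_m\|\to0$. The function $L_m(a-b_m+\bar e_m)$ is integer-valued and has finite support. As the noise is integer-valued,
$$
\zeta_m(t):=\e^{2\pi\i L_mY(t)}=\exp\Big\{2\pi\i L_m\sum_u(b_m-\bar e_m)(t-u)\vep(u)\Big\}.
$$
Put $\eta:=(1/q_1-1/q_2)/2>0$. From $|\partial a_\infty/\partial t_1|\le q_1a_\infty^{1+1/q_1}$ we obtain
$$
\|b_m(\cdot+(1,0))-b_m\|^2\le C\sum_tb_m(t)^{2+2/q_1}\le Ch_m^{2+2/q_1-Q}=Ch_m^{2+2\eta}.
$$
Let $n_1:=\lfloor L_m^{\eta/2}\rfloor$. Then $n_1L_mh_m^{1+\eta}\to0$, and hence $\max_{1\le s\le n_1}\E|\zeta_m(s,0)-\zeta_m(0,0)|^2\to0$. Moreover $\E\zeta_m(0)\to0$, because $Y(0)$ has a density by Lemma~\ref{smooth2}(i), case (b) with $\beta=1$.

It follows that, for large $m$, one of the functions $G_m(x)=\cos2\pi L_mx$, $G_m(x)=\sin2\pi L_mx$ makes the sum of $G_m(Y(t))$ over a row of length $n_1$ have standard deviation at least $n_1/2$. Such a row sum is the difference of two sums over rectangles. So, given $\gamma>0$, we can choose $n_2\in\{\lfloor n_1^\gamma\rfloor,\lfloor n_1^\gamma\rfloor+1\}$ with $\Var(S_n^{G_m(Y)})\ge n_1^2/16$. On the other hand, for small $\gamma$,
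$$
\Var(S_n^Y)\le Cn_1n_2^2\sum_{s=1}^{n_1}s^{-p_1}\le Cn_1^{2-2\gamma}.
$$
Thus the continuous seminorms $G\mapsto\big(\Var(S_n^{G(Y)})/\Var(S_n^Y)\big)^{1/2}$ on the Banach space $C_b(\R)$ have unbounded norms along this sequence. The Banach--Steinhaus theorem gives a $G$ on which they are unbounded, and we pass to a subsequence.\epf

\end{document}
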